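\documentclass[11pt]{amsproc}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\numberwithin{equation}{section}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A simpler proof of the irreducibility of the truncated Catalan series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Seki has shown that the polynomial
\[
C_0+C_1x+\cdots+C_nx^n,
\]
whose coefficients are the Catalan numbers, is irreducible over $\bbQ$ for all $n\geq 1$.
We give a simpler proof.
It compares two values of a hypothetical factor, and no degree is left to a computer.
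\end{abstract}
\maketitle

\section{Introduction}
Let
\[
C_k\coloneqq\frac{(2k)!}{k!\,(k+1)!}\qquad(k\geq 0)
\]
be the \emph{Catalan numbers} $1,1,2,5,14,42,132,\dots$.
They appear in the expansion
\begin{equation}\label{eq:sqrt}
\sqrt{1-4x}=1-2x\sum_{k=0}^{\infty}C_kx^k.
\end{equation}
Cutting the sum off at $k=n$ gives the polynomial
\[
P_n(x)\coloneqq C_0+C_1x+\cdots+C_nx^n.
\]
Our aim is to simplify the proof of the following result.

\begin{theorem}[Seki \cite{Seki}]\label{thm:main}
The polynomial $P_n(x)$ is irreducible over $\bbQ$ for all $n\geq 1$.
\end{theorem}

The statement goes back to a 2013 conjecture of Zhi-Wei Sun (OEIS \href{https://oeis.org/A000108}{A000108}).
Its classical model is Schur's theorem \cite{Schur} that the nonconstant truncations of $\exp(x)$ are irreducible, which Coleman \cite{Coleman} later derived from Newton polygons.
Sun also predicted that $P_n(x)$ has Galois group $S_n$ (OEIS \href{https://oeis.org/A224416}{A224416}).
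Katz and Rivin \cite[\S4]{KatzRivin} confirmed this by computer for $n\leq 2000$.
Only irreducibility is considered here.

Seki's proof starts from a supposed factorization of $x^nP_n(1/x)$ and has three steps.
First, reduction modulo the primes between $n+1$ and $2n$ shows that the roots of one factor $F$ have mean $2$.
Second, congruences for the coefficients of $F$ are lifted to an identity $F(4-x)=\pm F(x)$.
Third, a resultant rules out this identity, provided that all roots lie in the thin annulus $31/8<|x|<4$.
The annulus is obtained for $n\geq 320$ from a numerical evaluation, and the degrees below $320$ are settled by machine.

We keep the first step and replace the other two by a comparison of $F(0)$ with $F(4)$.
Once the roots have mean $2$, the inequality of arithmetic and geometric means makes $F(4)\pm F(0)$ small, while a $2$-adic bound shows that it is not zero.
For one choice of sign, this integer has too many prime factors for its size.
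The functional equation, the resultant and the thin annulus are no longer needed, and the argument applies to every $n\geq 5$.
Like Seki, we use estimates of Rosser and Schoenfeld for the primes.
The remaining numerical work involves only the primes below $140$ and is displayed in Section~\ref{sec:primes}.

The new parts are Proposition~\ref{prop:gcd} and the argument of Section~\ref{sec:reduction}.
The ideas of Section~\ref{sec:claim} are Seki's, as is the use of the Enestr\"om--Kakeya theorem to bound a constant term divisible by many primes.
We prove everything that we take from \cite{Seki}.

\section{The toolbox}
This section collects three estimates.
Following \cite{Seki}, we reverse the coefficients and put
\[
Q_n(x)\coloneqq x^nP_n(1/x)=x^n+C_1x^{n-1}+\cdots+C_n.
\]
It is enough to prove that $Q_n(x)$ is irreducible.

\subsection{Size of the roots of $Q_n(x)$}
The ratios
\begin{equation}\label{eq:ratio}
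R_k\coloneqq\frac{C_k}{C_{k-1}}=\frac{2(2k-1)}{k+1}=4-\frac{6}{k+1}\qquad(k\geq 1)
\end{equation}
increase with $k$, starting from $R_1=1$.
The Enestr\"om--Kakeya theorem (see \cite{ASV}) says that if $a_0,\dots,a_n>0$, then the absolute value of each root of $\sum a_jx^j$ lies between the least and the greatest of the ratios $a_{j-1}/a_j$.
Hence every complex root $\alpha$ of $Q_n(x)$ satisfies
\begin{equation}\label{eq:roots}
1\leq|\alpha|\leq R_n<4.
\end{equation}

\subsection{Common divisors of the values at $0$ and $4$}
\begin{proposition}\label{prop:gcd}
If $Q_n(x)=F(x)G(x)$ with $F,G\in\bbZ[x]$ monic and $\deg F=d$, then
\[
\gcd\bigl(F(0),F(4)\bigr)\leq d+1.
\]
\end{proposition}
\begin{proof}
From $Q_k(x)=xQ_{k-1}(x)+C_k$ and \eqref{eq:ratio} we get
\[
Q_k(4)+(2k+1)C_k=4\bigl(Q_{k-1}(4)+(2k-1)C_{k-1}\bigr).
\]
By induction, $Q_n(4)+(2n+1)Q_n(0)=2^{2n+1}$, so the greatest common divisor is a power of $2$.
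It therefore suffices to show that $v(F(0))\leq\log_2(d+1)$, where $v$ is the $2$-adic valuation.

Let $0\leq j\leq n$.
By \eqref{eq:ratio}, the quotient $C_n/C_{n-j}$ is $2^j$ times an odd number, divided by a product of $j$ consecutive integers.
That product is a multiple of $j!$.
By Legendre's formula, $j-v(j!)$ is the number of ones in the binary expansion of $j$.
Thus
\[
v(C_n)-v(C_{n-j})\leq j-v(j!)\leq\log_2(j+1).
\]
So the points $(j,v(C_{n-j}))$ lie on or above the graph of the convex function $v(C_n)-\log_2(x+1)$.
The same is then true of their lower convex hull, which is the Newton polygon of $Q_n(x)$.
Since $Q_n(x)$ is monic, the height of this polygon at $x=d$ is the sum of the $n-d$ smallest valuations of the roots in $\overline{\bbQ}_2$ (see \cite[Chapter II, (6.3)]{Neukirch}).
This sum is at most $v(G(0))$.
Hence
\[
v(F(0))=v(C_n)-v(G(0))\leq\log_2(d+1).\qedhere
\]
\end{proof}

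\subsection{Two products of primes}\label{sec:primes}
With $p$ running over primes, put
\[
\Pi_n\coloneqq\prod_{n+1<p\leq 2n}p,\qquad\Pi_n'\coloneqq\prod_{n+1<p\leq 2n+1}p.
\]
\begin{proposition}\label{prop:primes}
If $n\geq 5$, then $\Pi_n\Pi_n'>R_n^n$.
\end{proposition}
\begin{proof}
Since $\Pi_n'\geq\Pi_n$ and $R_n<4$, the inequality holds whenever $\Pi_n\geq 2^n$.

Write $\vartheta(x)\coloneqq\sum_{p\leq x}\log p$.
By \cite[Theorems 9 and 10]{RosserSchoenfeld}, we have $\vartheta(x)<1.01624x$ for $x>0$ and $\vartheta(x)>0.86x$ for $x\geq 149$.
As $\vartheta$ is constant on $[2n,2n+1)$, it follows for $n\geq 75$ that
\[
\log\Pi_n=\vartheta(2n)-\vartheta(n+1)>0.86(2n+1)-1.02(n+1)=0.7n-0.16>n\log 2.
\]

For $a\leq n\leq b$, the number $\Pi_n$ is a multiple of $M\coloneqq\prod_{b+1<p\leq 2a}p$.
In each column below we have $M\geq 2^b$, which covers $22\leq n\leq 74$.
\begin{center}\small
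\begin{tabular}{c|cccccccccc}
$a$--$b$&22--25&26--27&28--29&30--33&34--39&40--45&46--51&52--59&60--69&70--74\\\hline
$\lfloor\log_2M\rfloor$&25&31&32&33&39&47&55&63&71&87
\end{tabular}
\end{center}
The remaining values of $\Pi_n$ are as follows.
\begin{center}\small
\begin{tabular}{c|ccccccccccc}
$n$&5&6&7--8&9&10--11&12--14&15&16--17&18&19--20&21\\\hline
$\Pi_n$&7&11&143&2431&4199&7429&215441&392863&20677&765049&31367009
\end{tabular}
\end{center}
They exceed $2^n$ unless $n\in\{5,6,8,13,14,18,20\}$.
For $n=8,14,20$, we have $4\Pi_n>2^n$, and $2n+1$ is a prime greater than $16$, so $\Pi_n\Pi_n'>4^n$.
For $n=5,6,13,18$, the required inequalities are
\begin{gather*}
7^2\cdot 11>3^5,\qquad 11^2\cdot 13>10^3>(22/7)^6,\qquad 7429^2>4\cdot 13^6>(25/7)^{13},\\
20677^2\cdot 37>1.58\cdot 10^{10}>50.01^6>(70/19)^{18}.\qedhere
\end{gather*}
\end{proof}

\section{Reduction to a factor whose roots have mean two}\label{sec:reduction}
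The polynomial $Q_1(x)$ is linear, and $Q_2(x)=x^2+x+2$ and $Q_3(x)=x^3+x^2+2x+5$ have no integer root.
Modulo $3$, the polynomial $Q_4(x)$ becomes $x^4+x^3+2x^2+2x+2$.
This has no root in $\bbF_3$ and is divisible by none of the irreducible quadratics $x^2+1$ and $x^2\pm x+2$.
So Theorem~\ref{thm:main} holds for $n\leq 4$.

From now on, let $n\geq 5$ and assume that $Q_n(x)$ is reducible.
Gauss's lemma gives a factorization $Q_n=FG$ into monic polynomials of positive degree in $\bbZ[x]$.
We postpone the proof of the next statement to Section~\ref{sec:claim}.

\begin{claim}[A factor with mean root two]\label{claim}
The factors can be labeled so that the complex roots $\alpha_1,\dots,\alpha_d$ of $F$, listed with multiplicity, satisfy
\begin{equation}\label{eq:mean}
\alpha_1+\cdots+\alpha_d=2d,
\end{equation}
and so that
\begin{equation}\label{eq:divisibility}
\Pi_n\mid G(0),\qquad\Pi_n'\mid F(4)-(-1)^dF(0).
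\end{equation}
\end{claim}

Granting the claim, put
\[
D\coloneqq\frac{F(4)-(-1)^dF(0)}{2}.
\]
This is an integer because $F(4)\equiv F(0)\pmod 2$, and it is a multiple of $\Pi_n'$ because $\Pi_n'$ is odd.

We first bound $D$.
Since $|4-\alpha|^2=|\alpha|^2+8(2-\re\alpha)$, equation \eqref{eq:mean} and the bound \eqref{eq:roots} give
\[
\sum_{i=1}^d|4-\alpha_i|^2=\sum_{i=1}^d|\alpha_i|^2\leq dR_n^2.
\]
By the inequality of arithmetic and geometric means, $|F(4)|=\prod_i|4-\alpha_i|\leq R_n^d$.
We also have $|F(0)|\leq R_n^d$, and so $|D|\leq R_n^d$.

Next we show that $D\neq 0$.
The coefficients of $Q_n(x)$ are positive, so no $\alpha_i$ is a nonnegative real number; that is, $|\alpha_i|>\re\alpha_i$.
Using $|\alpha_i|\geq 1$ and then \eqref{eq:mean}, we find
\[
|F(0)|=\prod_{i=1}^d|\alpha_i|\geq 1+\sum_{i=1}^d\bigl(|\alpha_i|-1\bigr)>1+\sum_{i=1}^d(\re\alpha_i-1)=d+1.
\]
By Proposition~\ref{prop:gcd}, $F(0)$ does not divide $F(4)$, and hence $D\neq 0$.

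Finally, $0<|G(0)|\leq R_n^{n-d}$ by \eqref{eq:roots}.
Therefore
\[
\Pi_n\Pi_n'\leq|G(0)|\cdot|D|\leq R_n^{n-d}R_n^d=R_n^n,
\]
which contradicts Proposition~\ref{prop:primes}.
Thus Theorem~\ref{thm:main} follows from Claim~\ref{claim}.

\section{Proof of Claim~\ref{claim}}\label{sec:claim}
For a monic polynomial $U\in\bbZ[x]$, consider the integer
\[
T(U)\coloneqq 2\deg U-(\text{sum of the roots of }U),
\]
which is written $\widehat{\deg}\,U$ in \cite{Seki}.

\subsection{Congruences at one prime}
\begin{lemma}\label{lem:local}
Let $p$ be a prime factor of $\Pi_n'$, and let $U\in\bbZ[x]$ be a monic divisor of $Q_n$ of degree $m$.
If $p\nmid U(0)$, then $p$ divides both $T(U)$ and $U(4)-(-1)^mU(0)$.
\end{lemma}
\begin{proof}
We work modulo $p$, which is odd.
Let $S\in\bbF_p[[x]]$ be the reduction of the series \eqref{eq:sqrt}, and let $B\coloneqq(1-4x)^{(p+1)/2}$.
Then
\[
S^2=1-4x,\qquad B^2=(1-4x)(1-4x^p).
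\]
So $x^p$ divides $(S-B)(S+B)$.
The series $S+B$ has constant term $2$ and is a unit, whence $S\equiv B\pmod{x^p}$.
Since $\deg B\leq n+1<p$, truncating at degree $n+1$ gives
\[
1-2xP_n(x)=B(x)\quad\text{in }\bbF_p[x].
\]
(Congruences of this kind are studied in \cite{MattareiTauraso}.)

Let $\gamma_1,\dots,\gamma_m\in\overline{\bbF}_p$ be the roots of $U$, listed with multiplicity.
Each of them is a nonzero root $\gamma$ of $Q_n$, so $P_n(1/\gamma)=0$ and $B(1/\gamma)=1$.
Squaring gives $(1-4/\gamma)(1-4/\gamma^p)=1$, which simplifies to $\gamma^p=4-\gamma$.
The Frobenius map fixes the coefficients of $U$, and therefore
\[
U(x)=\prod_{i=1}^m(x-\gamma_i)=\prod_{i=1}^m\bigl(x-(4-\gamma_i)\bigr).
\]
Comparing the sums of the roots gives $\sum_i\gamma_i=2m$.
Setting $x=4$ gives $U(4)=\prod_i\gamma_i=(-1)^mU(0)$.
\end{proof}

\subsection{Combining the primes}
The number $F(0)G(0)=C_n$ divides $(2n)!$, so it is not divisible by the square of any prime $p>n$.
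Together with Lemma~\ref{lem:local} for $U=G$, this shows that for every prime factor $p$ of $\Pi_n'$,
\begin{equation}\label{eq:implication}
p\nmid T(G)\quad\Longrightarrow\quad p\mid G(0)\ \text{ and }\ p\nmid F(0).
\end{equation}

The roots of $Q_n(x)$ add up to $-1$, so $T(F)+T(G)=2n+1$.
One of the two factors has degree at most $n/2$, and by \eqref{eq:roots} its value of $T$ lies strictly between $-n$ and $3n$.
Hence both values lie in $(-n,3n]$.
Label the factors so that $T(F)<T(G)$.
Then
\[
-n<T(F)\leq n<T(G)\leq 3n.
\]
Since $n\geq 5$, Proposition~\ref{prop:primes} gives $\Pi_n'>R_n^{n/2}\geq 3^{n/2}>3n$.
So some prime factor $p$ of the squarefree number $\Pi_n'$ does not divide $T(G)$.
By \eqref{eq:implication} and Lemma~\ref{lem:local}, this prime divides $T(F)$.
As $|T(F)|<p$, we conclude that $T(F)=0$, which is \eqref{eq:mean}.

It follows that $T(G)=2n+1$.
Every prime factor $p$ of $\Pi_n$ satisfies $p<2n+1<2p$, so by \eqref{eq:implication} it divides $G(0)$ and not $F(0)$.
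If $2n+1$ is prime, then it does not divide $F(0)$ either, because it does not divide $(2n)!$.
Thus $\Pi_n\mid G(0)$, and Lemma~\ref{lem:local} applies to $U=F$ at every prime factor of $\Pi_n'$.
This gives \eqref{eq:divisibility}, so Claim~\ref{claim} and Theorem~\ref{thm:main} are proved.
\qed

\subsection*{Use of AI}
The simplification and the text of this note are the work of an AI model, Claude.

\end{document}
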